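# The spectrum of stability thresholds for maximal $F$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a color-critical graph of chromatic number $r+1$. How far below the Turán number can a maximal $F$-free graph lie and still be forced to contain an almost spanning induced complete $r$-partite subgraph? We prove that a deficit of $o(n^{1+1/\Delta(F)})$ edges always forces such a subgraph. This gives a corrected form of a conjecture of Gerbner. We also prove that no $F$ tolerates a deficit of order $n^{1+1/r}$. Finally, we encode the Turán problem of an arbitrary connected bipartite graph in this question. It follows that, for every $r\ge2$, the rational threshold exponents are exactly the rationals in $(1,1+1/r]$.

## 1. Introduction

Throughout, $r\ge2$ and $F$ is a *color-critical* graph with $\chi(F)=r+1$, meaning that $\chi(F-e)=r$ for some edge $e$. Simonovits [9] proved that $\mathrm{ex}(n,F)=t_r(n)$ for large $n$, where $t_r(n)$ is the number of edges of the $r$-partite Turán graph. A graph is *maximal $F$-free* if it is $F$-free and adding any edge creates a copy of $F$.

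Let $g(G)$ be the least number of vertices whose deletion from $G$ leaves a complete $r$-partite graph, with empty classes allowed. Put
$$g_F(n,m)=\max\{g(G): G\text{ is maximal $F$-free},\ |V(G)|=n,\ e(G)\ge t_r(n)-m\}.$$
We say that $F$ has *threshold* $\tau(n)$ if, for every $m=m(n)\ge0$,
$$g_F(n,m)=o(n)\iff m=o(\tau(n)).$$

### Previous results

- Answering a question of Tyomkyn and Uzzell [10], Popielarz, Sahasrabudhe and Snyder [8] proved that $K_{r+1}$ has threshold $n^{1+1/r}$, and that $g_{K_{r+1}}(n,m)=O(mn^{-1/r})$.
- Wang, Wang, Yang and Yuan [12] proved that odd cycles have threshold $n^{3/2}$.
- Gerbner [6] conjectured that $m=o(n^{1+1/r})$ implies $g_F(n,m)=o(n)$ for every color-critical $F$. He proved this when $r=2$ and every edge of $F$ has an end in a triangle.
- Wang, Wang and Yang [11] disproved the conjecture for $r=2$. For $s,k\geq2$, the graph formed by $s$ copies of $C_{2k+1}$ sharing an edge has threshold $n^{1+1/(s+1)}$.

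These results concern special families, and all their exponents have the form $1+1/q$ with $q$ an integer.

### New results

Our main theorem determines which rational exponents occur.

**Theorem 1.** *Let $r\ge2$ and let $\gamma$ be rational. Some color-critical graph of chromatic number $r+1$ has threshold $n^\gamma$ if and only if $1<\gamma\le1+1/r$.*

It rests on three further theorems. Define
$$d(F)=\max_{uv\in E(F)}\min\{\deg u,\deg v\}\le\Delta(F).$$

**Theorem 2.** *For every color-critical $F$, all large $n$ and all $m\ge0$,*
$$g_F(n,m)\le C_F\,m\,n^{-1/d(F)}.$$

Up to the constants, this contains the stability theorems of [8], [11] and [12] quoted above.

Let $\kappa^*(F)$ be the largest number of internally disjoint paths joining two adjacent vertices of $F$, counting the edge itself. Call $F$ *vertex-critical* if deleting any vertex lowers its chromatic number.

**Theorem 3.** *Let $F$ be color-critical and suppose $g_F(n,m)=o(n)$. Then $m=o(n^{1+1/r})$. If $F$ is also vertex-critical, then $m=o(n^{1+1/\kappa^*(F)})$.*

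Thus cliques have the largest possible threshold. For $r=2$ this is remarked in [6].

Theorems 2 and 3 determine the threshold whenever $F$ is also vertex-critical and $\kappa^*(F)=d(F)$. For example, the complement of $C_{2r+1}$ is color-critical, vertex-critical, $(2r-2)$-regular and $(2r-2)$-connected. Its threshold is therefore $n^{1+1/(2r-2)}$, so it is a counterexample to Gerbner's conjecture for every $r\ge3$.

**Theorem 4.** *Let $r\ge2$ and $\ell\ge r-1$ be integers, and let $H$ be a connected bipartite graph with at least two edges. There is a color-critical graph $F$ with $\chi(F)=r+1$ and threshold $n\,\theta(n)$, where*
$$\theta(n)=\max\{t\in\mathbb N: t^\ell\,\mathrm{ex}(t,H)\le n\}.$$

Consequently, finding all thresholds for even one value of $r$ would determine the order of $\mathrm{ex}(t,H)$ for every connected bipartite $H$, including $C_8$ and $K_{4,4}$.

### Results used

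Besides Simonovits's theorem, we use the following.

- **Erdős–Simonovits [5].** For color-critical $F$ and large $n$, every $n$-vertex $F$-free graph of minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite.
- **Mader [7].** Every graph of minimum degree at least $r$ has two adjacent vertices joined by $r$ internally disjoint paths.
- **The rational exponents theorem.** For every rational $\beta\in[1,2)$ there is a connected bipartite graph $H$ with $\mathrm{ex}(t,H)=\Theta(t^\beta)$. This was announced in [1] and builds on [2]. A proof is given in [3], where the graphs constructed in Section 2 are connected.

The last result is needed only to deduce Theorem 1 from Theorem 4.

We write $h=|V(F)|$. An *embedding* is an injective homomorphism. We always take $n$ large, and implied constants depend only on $F$ unless indicated otherwise.

## 2. Counting missing edges

In this section $G$ is an $n$-vertex maximal $F$-free graph with $e(G)\ge t_r(n)-m$, where $m/n^2$ is sufficiently small in terms of $F$. The first lemma is standard; compare [6, 8].

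**Lemma 5.** *There is a partition $V(G)=T\cup V_1\cup\dots\cup V_r$ with $|T|=O(m/n)$ such that:*

1. *each $V_i$ is independent;*
2. *at most $m$ pairs of vertices from different sets $V_i$ are non-adjacent;*
3. *any set of at most $h$ vertices in $\bigcup_{j\ne i}V_j$ has at least $h$ common neighbors in $V_i$.*

*Proof.* Put $\eta=1/(10r^2h)$. Repeatedly delete a vertex of degree less than $(1-1/r-\eta)n'$, where $n'$ is the order of the current graph $G'$.

We have $t_r(n')-t_r(n'-1)=\lfloor(1-1/r)n'\rfloor$. So, while $n'\ge n/2$, each deletion lowers $t_r(n')-e(G')$ by at least $\eta n/3$. This quantity starts at most $m$ and stays nonnegative by Simonovits's theorem. Hence the process stops after at most $3m/(\eta n)\le n/4$ steps. Let $T$ be the deleted set.

By [5], the final graph has an $r$-partition $V_1,\dots,V_r$. It has at least $t_r(n')-m$ edges, which gives (2). The minimum degree gives $|V_i|\le(1/r+\eta)n'$, and hence $|V_i|\ge(1/r-(r-1)\eta)n'$. Each vertex therefore has at most $r\eta n'$ non-neighbors in the other parts, which gives (3). ∎

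We call $V_1,\dots,V_r$ the *parts*. Applying (3) one vertex at a time gives the following rule.

**Greedy extension.** *Let $\phi$ embed $F[W]$ in $G$, and let $f$ be a proper coloring of $F-W$ with colors in $[r]$. Suppose that for every edge $pq$ with $p\in W$ and $q\notin W$, the vertex $\phi(p)$ lies in a part other than $V_{f(q)}$. Then $\phi$ extends to an embedding of $F$.*

Fix a parameter $D\ge\max\{2,2|T|\}$. For $x\in V_i$, let $M(x)$ be the set of non-neighbors of $x$ in $V(G)\setminus V_i$. Call $x$ *light* if $|M(x)|\le D$.

A family $\Phi$ of injections $V(F)\to V(G)$ is *uniform with gap $uv\in E(F)$* if the following hold.

- **(U1)** Each $\phi\in\Phi$ embeds $F-uv$, and $\phi(u),\phi(v)$ are light vertices in different parts.
- **(U2)** Distinct members differ at $u$ and differ at $v$.
- **(U3)** The sets $\Phi(p)=\{\phi(p):\phi\in\Phi\}$, for $p\in V(F)$, are pairwise disjoint, and each lies inside one of $T,V_1,\dots,V_r$.

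Since $G$ is $F$-free, $\phi(u)\phi(v)$ is always a non-edge. Subfamilies of uniform families are uniform.

**Lemma 6.** *If every uniform family has at most $L$ members, then*
$$g(G)\le|T|+4m/D+O(L).$$

*Proof.* A vertex outside $T$ that is not light has more than $D/2$ non-neighbors in other parts. So there are at most $4m/D$ such vertices.

Take a maximal matching of non-edges joining light vertices in different parts, and let $\mu$ be its size. Deleting $T$, the non-light vertices and the matched vertices leaves a complete $r$-partite graph. It remains to show that $\mu=O(L)$.

For each matched pair $xy$, choose an embedding $\phi$ of $F$ in $G+xy$. Label the vertices of $G$ independently and uniformly by vertices of $F$, and keep $\phi$ if $\phi(p)$ has label $p$ for every $p$. Some labeling keeps at least $h^{-h}\mu$ maps. Sort these by the edge sent to $xy$, and by which of $T,V_1,\dots,V_r$ contains each $\phi(p)$. This gives $O(1)$ uniform families. ∎

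The next lemma is our main counting tool. It combines vertex replacement, as used in [11, 12], with the branching argument of Erdős and Lovász [4].

**Lemma 7.** *Let $\Phi$ be uniform with gap $uv$. Let $V(F)=A\cup S\cup B$ be a partition with $u\in A$ and $v\in B$. Suppose that $F$ has exactly $k$ edges between $A$ and $B$, all incident with $u$. Then at most $D^k$ members of $\Phi$ have any given restriction to $S$.*

*Proof.* We may assume that all members agree on $S$. For $\phi\in\Phi$, put $Q_\phi=\phi(N_F(u)\cap B)$. This $k$-set is disjoint from the part containing $\Phi(u)$.

Let $\phi,\psi\in\Phi$. The map equal to $\psi$ on $A\cup S$ and to $\phi$ on $B\cup S$ is injective by (U3). It preserves all edges inside $A\cup S$ and inside $B\cup S$. As $G$ is $F$-free, it fails to preserve some edge between $A$ and $B$. Hence $Q_\phi$ meets $M(\psi(u))$.

So $Q_\phi$ is a transversal of the family $\mathcal M=\{M(x):x\in\Phi(u)\}$. Choose a minimal transversal $Q'_\phi\subseteq Q_\phi$. Since $Q_\phi\cap M(\phi(u))=\{\phi(v)\}$, the set $Q'_\phi$ contains $\phi(v)$. By (U3) it contains no other vertex of $\Phi(v)$. By (U2), the sets $Q'_\phi$ are therefore distinct.

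Every minimal transversal can be built from the empty set by repeatedly taking the first member of $\mathcal M$ not yet met and adding one of its at most $D$ elements. Hence there are at most $D^k$ minimal transversals of size at most $k$. ∎

**Corollary 8.** *A uniform family with gap $uv$ has at most $|T|D^{\deg_F(u)-1}$ members.*

*Proof.* Suppose $\Phi$ is nonempty. Some neighbor $p$ of $u$ has $\Phi(p)\subseteq T$, since otherwise greedy extension from $F-u$ would give a copy of $F$. Note that $p\ne v$. Apply Lemma 7 with $A=\{u\}$ and $S=\{p\}$. ∎

**Proof of Theorem 2.** Put $d=d(F)\ge2$ and $D=n^{1/d}$. By taking $C_F$ large, we may assume that $m/n^{1+1/d}$ is small. Then Lemma 5 applies and $D\ge2|T|$. Lemma 6 and Corollary 8, applied at the end of the gap with smaller degree, give
$$g(G)=O\left(\frac mn+\frac mD+\frac mnD^{d-1}\right)=O(mn^{-1/d}).\qquad∎$$

## 3. A general construction

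The following construction generalizes the one in [11]. Its data are a graph $J$ with an edge $ab$, disjoint sets $P_1,\dots,P_s\subseteq V(J)\setminus\{a,b\}$, and a set $\Sigma\subseteq[t]^s$. We assume that $2h\le t=o(n)$ and $t|\Sigma|\le n/(4r)$.

Let $Z$ consist of $t$ copies $v^1,\dots,v^t$ of each $v\in\bigcup_jP_j$, and one copy of every other vertex of $J-\{a,b\}$. For $\sigma\in\Sigma$, let $v^\sigma$ be $v^{\sigma_j}$ if $v\in P_j$, and the only copy of $v$ otherwise.

Split $n-|Z|$ further vertices as equally as possible into sets $U_1,\dots,U_r$. Choose pairwise disjoint $t$-sets $X_\sigma\subseteq U_1$ and $Y_\sigma\subseteq U_2$ for $\sigma\in\Sigma$, called *blocks*. The graph $G_0$ has the following edges:

- all pairs from different sets $U_i$, except the pairs between $X_\sigma$ and $Y_\sigma$ for each $\sigma$;
- all pairs $u^\sigma v^\sigma$ with $\sigma\in\Sigma$ and $uv\in E(J)\setminus\{ab\}$, where $a^\sigma$ ranges over $X_\sigma$ and $b^\sigma$ ranges over $Y_\sigma$.

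The next lemma uses only $|Z|=O(t)$ and the description of $G_0-Z$. It therefore also applies to the two variants used below.

**Lemma 9.** *Suppose that $G_0$ is $F$-free and that, for every $\sigma$, completely joining any $h$ vertices of $X_\sigma$ to any $h$ vertices of $Y_\sigma$ creates a copy of $F$. Then*
$$g_F\big(n,\,n(|Z|+t)\big)\ge t|\Sigma|/2.$$

*Proof.* Extend $G_0$ to a maximal $F$-free graph $G$ on the same vertices. Then
$$e(G)\ge t_r(n-|Z|)-t^2|\Sigma|\ge t_r(n)-n(|Z|+t).$$
Suppose that deleting fewer than $t|\Sigma|/2$ vertices leaves a complete $r$-partite graph. Each $U_i$ retains a vertex $u_i$ outside the blocks. These vertices form a clique, so there is one in each class. Every surviving vertex of $U_i$ is adjacent to all $u_j$ with $j\ne i$, so it lies in the class of $u_i$.

For some $\sigma$, fewer than $t/2$ vertices of $X_\sigma\cup Y_\sigma$ were deleted. Each of these two blocks retains at least $h$ vertices, and the surviving sets are completely joined. Thus $F\subseteq G$, a contradiction. ∎

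**Proof of Theorem 3.** For a graph $K$, form $K^+$ by adding, for each edge, $r-2$ new vertices that complete this edge to a $K_r$. Write $\to$ for the existence of a homomorphism. We use three facts.

1. If $K$ is $r$-colorable, so is $K^+$.
2. If $K\to L^+$, then $K^+\to L^+$. This holds because every edge of $L^+$ lies in a $K_r$.
3. If $v\in V(K)$ and $K-v$ has an edge, then $K^+-v\to(K-v)^+$. Indeed, each edge $uv$ leaves behind a $K_{r-1}$ attached at $u$. Map it into a $K_r$ containing $u$, or into any $K_r$ if $u$ is isolated in $K-v$.

Choose an induced subgraph $K$ of $F$ with as few vertices as possible subject to $F\to K^+$. By (1), $\chi(K)=r+1$. In particular, $K=F$ if $F$ is vertex-critical.

*Every homomorphism $K\to K^+$ is an automorphism of $K$.* If its image missed some $v\in V(K)$, then (3) and (2) would give $F\to K^+\to(K-v)^+$, contradicting minimality. So the homomorphism permutes $V(K)$, and the claim follows.

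The graph $K$ has a subgraph of minimum degree at least $r$, so $k:=\kappa^*(K)\ge r$ by Mader's theorem. Choose an edge $ab$ and $s=k-1$ further internally disjoint $a$–$b$ paths in $K$, with interiors $P_1,\dots,P_s$. Let $J$ be $K^+$ without the $r-2$ vertices added on $ab$. Form $G_0$ with $\Sigma=[t]^s$, but replace each vertex of $Z$ by $h$ non-adjacent twins, keeping the total order $n$.

There is a homomorphism $\pi:G_0\to K^+$. It sends each vertex of $Z$ to its original, $U_1$ to $a$, $U_2$ to $b$, and $U_3,\dots,U_r$ to the vertices added on $ab$.

Suppose that $\psi$ embeds $K$ in $G_0$. Then $\pi\psi$ is an automorphism, and after precomposing with its inverse we may assume it is the identity. Both $\psi(a)$ and $\psi(b)$ have neighbors in $Z$, so $\psi(a)\in X_\sigma$ and $\psi(b)\in Y_\rho$ for some $\sigma,\rho$. The index of the copies is constant along the image of $P_j$, which gives $\sigma_j=\rho_j$ for each $j$. Hence $\sigma=\rho$, and $\psi(a)\psi(b)$ is not an edge. This contradiction shows that $G_0$ is $K$-free, and so $F$-free.

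Joining $h$ vertices of $X_\sigma$ to $h$ vertices of $Y_\sigma$ creates the $h$-fold blow-up of $K^+$, which contains $F$. Take $t=\lfloor\varepsilon n^{1/k}\rfloor$ for any small fixed $\varepsilon>0$. Lemma 9 gives
$$g_F(n,C\varepsilon n^{1+1/k})=\Omega_\varepsilon(n),$$
with $C$ independent of $\varepsilon$. Since $g_F$ is nondecreasing in $m$, the assumption $g_F(n,m)=o(n)$ forces $m=o(n^{1+1/k})$. Both statements follow. ∎

## 4. Encoding a bipartite Turán problem

Fix $r,\ell,H$ as in Theorem 4, and put
$$s=\ell+1,\qquad N(t)=t^\ell\,\mathrm{ex}(t,H).$$
We use the following elementary facts.

- A matching is $H$-free, so $\mathrm{ex}(t,H)\ge\lfloor t/2\rfloor$ and $t^s=O(N(t))$.
- The function $\mathrm{ex}(t,H)$ is nondecreasing, and $\mathrm{ex}(t,H)/\binom t2$ is nonincreasing.
- For the disjoint union $H\sqcup K_2$, we have $\mathrm{ex}(t,H\sqcup K_2)\le\mathrm{ex}(t,H)+|V(H)|t$.

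Take a largest bipartite subgraph of an extremal $H$-free graph on $t$ vertices, and pad each side with isolated vertices. This gives an $H$-free bipartite graph with $t$ vertices on each side. Write its edge set as $\Gamma\subseteq[t]^2$, and put
$$\Sigma=\Gamma\times[t]^{s-2}.$$
Then $N(t)/2\le t|\Sigma|\le N(t)$.

**Proposition 10.** *There is a color-critical graph $F$ with $\chi(F)=r+1$ such that:*

**(a)** *for this $\Sigma$, there is a graph $G_0$ with $|Z|\le ht$ that satisfies the hypotheses of Lemma 9;*

**(b)** *in the setting of Section 2, with $D$ an integer, every uniform family has $O(N(D))$ members.*

The idea is that each missing edge has a type with $s$ coordinates, and $F$ forces the first two coordinates to form an essentially $H$-free graph. We prove the proposition in Sections 5 and 6.

**Proof of Theorem 4.** Write $\theta=\theta(n)$. Then $\theta\to\infty$ and $\theta=O(\sqrt n)$.

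Suppose $m=o(n\theta)$. Choose integers $D=o(\theta)$ with $D/(1+m/n)\to\infty$. Then $N(D)\le(D/\theta)N(\theta)=o(n)$. Lemma 6 and part (b) give $g_F(n,m)=o(n)$.

Conversely, fix a small $\varepsilon>0$ and take $t=\lfloor\varepsilon\theta\rfloor$. Then
$$\varepsilon n\ge N(t)\ge(\varepsilon/2)^{\ell+2}N(\theta+1)>(\varepsilon/2)^{\ell+2}n.$$
Part (a) and Lemma 9 give $g_F(n,(h+1)\varepsilon n\theta)=\Omega_\varepsilon(n)$. As $\varepsilon$ is arbitrary, $g_F(n,m)=o(n)$ forces $m=o(n\theta)$. ∎

**Proof of Theorem 1.** Necessity follows from Theorems 2 and 3. Given a rational $\gamma\in(1,1+1/r]$, put $\alpha=1/(\gamma-1)\ge r$ and $\ell=\lfloor\alpha\rfloor-1\geq r-1$. Since $\alpha-\ell\in[1,2)$, there is a connected bipartite $H$ with $\mathrm{ex}(t,H)=\Theta(t^{\alpha-\ell})$. Theorem 4 applies with $\theta(n)=\Theta(n^{1/\alpha})$. ∎

## 5. Proof of Proposition 10 for $r\ge3$

Here $\ell\ge2$. Form $I$ from $H$ by replacing each edge with three internally disjoint paths of length two. The original vertices have degree at least three in $I$, and the new *middle* vertices have degree two. Fix $v_0\in V(H)$.

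The graph $F$ consists of $I$ together with:

- an edge $ab$ and paths $a\,a_j\,b_j\,b$ for $1\le j\le\ell$;
- a clique $K$ of order $r+1$, one vertex $w$ of which is joined to all of $I$ and to $a,a_1,a_2$;
- a vertex $z$ joined to $b_j$ for $1\le j\le\ell$, and to $a_j$ for $3\le j\le\ell$;
- two paths $z\,b_0\,b$ and $z\,z_0\,v_0$, with new vertices $b_0,z_0$.

After deleting $K-w$, the graph has the following proper coloring $f$.

| Color | Vertices |
|---|---|
| 1 | $a,\ b_0,\dots,b_\ell,\ z_0$, and the middle vertices |
| 2 | $b,\ a_1,\ a_2,\ z$, and $V(H)$ |
| 3 | $w$, and $a_j$ for $j\ge3$ |

Hence $\chi(F)=r+1$, and every edge of $K$ is critical.

### Proof of (a)

Use the construction of Section 3 with $J=F$. Put $P_j=\{a_j,b_j\}$ for $1\le j\le\ell$, and let $P_s$ consist of all remaining vertices other than $a,b$. Adding any edge between $X_\sigma$ and $Y_\sigma$ creates $F$. It remains to show that $G_0$ is $F$-free, so suppose that $\psi$ embeds $F$ in $G_0$.

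Deleting all copies of $K-w$ from $G_0$ leaves an $r$-colorable graph: use $f$ on $Z$ and color $i$ on $U_i$. The deleted vertices have degree $r$. So the only $(r+1)$-cliques are the copies $K^i$. Since $w$ has degree greater than $r$, we get $\psi(K)=K^i$ and $\psi(w)=w^i$ for some $i$.

The neighbors of $w^i$ outside $K^i$ induce the disjoint union of $I^i$ and a bipartite graph $B$. One side of $B$ is $X^i=\bigcup_{\sigma_s=i}X_\sigma$, and the other consists of copies of $a_1,a_2$. A vertex of $X_\sigma\subseteq X^i$ has exactly two neighbors in $B$, namely $a_1^\sigma$ and $a_2^\sigma$.

An embedding of $I$ in $B$ would, by degrees, send $V(H)$ to copies of $a_1,a_2$. This would give $H\subseteq\Gamma$. As $I$ is connected, it follows that $\psi(I)=I^i$. This forces $\psi(z_0)=z_0^i$ and $\psi(z)=z^i$. It also forces the path $a_1aa_2$ into $B$.

We claim that $\psi(a)\in X^i$. Otherwise $\psi(a)$ is a copy of $a_1$ or $a_2$, and $\psi(a_1)\in X^i$. Then $\psi(b_1)$ is a common neighbor of $z^i$ and a vertex of $X^i$, which requires $\ell\ge3$. Now $\psi(a_3)$ is a common neighbor of $\psi(a)$ and $z^i$, so it is a copy of $b_1$ or $b_2$. Such a vertex lies in no triangle with $z^i$, whereas $a_3b_3z$ is a triangle. This proves the claim.

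Thus $\psi(a)\in X_\sigma$ for some $\sigma$ with $\sigma_s=i$. Considering its common neighbors with $w^i$ and with $z^i$, we get
$$\{\psi(a_1),\dots,\psi(a_\ell)\}=\{a_1^\sigma,\dots,a_\ell^\sigma\}.$$
The only common neighbor of $a_j^\sigma$ and $z^i$ is $b_j^\sigma$. Hence $\psi(b)$ is adjacent to all of $b_1^\sigma,\dots,b_\ell^\sigma$. It is not a copy of $z$, because it is adjacent to $\psi(a)$. Therefore $\psi(b)\in Y_\rho$, where $\rho_j=\sigma_j$ for all $j\le\ell$.

Finally, $\psi(b)$ and $z^i$ have $\ell+1$ common neighbors. One of these must be $b_0^\rho$, so $\rho_s=i$. Hence $\rho=\sigma$, and $\psi(a)\psi(b)$ is a non-edge. This is a contradiction. ∎

### Proof of (b)

Let $\Phi$ be a nonempty uniform family. If its gap has an end of degree at most $r$, Corollary 8 gives $|\Phi|\le D^r\le D^s=O(N(D))$.

Every edge of $F$ has such an end, except possibly $ab$, $wa$ and the edges from $w$ to $V(H)$. So we may assume that the gap is one of these. In particular, every member embeds $K$. If $\phi(w)$ were in a part, we could permute the colors of $f$ and extend $\phi|_K$ greedily to $F$. Hence $\Phi(w)\subseteq T$, and the gap is $ab$.

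It now suffices to prove that
$$|\Phi|=O\big(D^{\ell-1}\,\mathrm{ex}(D,H)\big)$$
when all members agree at $w$. We may assume that $X=\Phi(a)\subseteq V_1$ and $|X|\ge h$. Put $R=\Phi(a_1)\cup\Phi(a_2)$. This set is disjoint from $V_1$, and all of $X\cup R$ is adjacent to the image of $w$. Define a graph $\Lambda$ on $R$ by joining two vertices if they have at least $h$ common neighbors in $X$.

*The graph $\Lambda$ contains no $H\sqcup K_2$.* Suppose it does. Embed $K$ using any member of $\Phi$. Send $V(H)$ to the copy of $H$, and send $a_1,a_2$ to the ends of the extra edge. Choose distinct images in $X$ for $a$ and the middle vertices, using the definition of $\Lambda$. The images of $a_1,a_2,v_0$ each have at least $h$ neighbors in $V_1$, so we can choose unused neighbors there for $b_1,b_2,z_0$, respectively. Greedy extension with $f$ completes a copy of $F$, a contradiction.

Any $h$ vertices of $X$ are light, so they have at least $|R|-hD$ common neighbors in $R$. These form a clique of $\Lambda$. Hence $|R|\le hD+h$, and so $e(\Lambda)=O(\mathrm{ex}(D,H))$.

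Sort the members of $\Phi$ by the pair $(\phi(a_1),\phi(a_2))$. By (U2), a non-edge of $\Lambda$ accounts for fewer than $h$ members. By Lemma 7 with $A=\{a\}$ and $S=\{w,a_1,a_2\}$, an edge accounts for at most $D^{\ell-1}$ members. Therefore
$$|\Phi|\le h|R|^2+D^{\ell-1}e(\Lambda)=O\big(D^{\ell-1}\,\mathrm{ex}(D,H)\big).\qquad∎$$

## 6. Proof of Proposition 10 for $r=2$

Attaching a fixed number of leaves to $H$ changes $\mathrm{ex}(t,H)$ by $O(t)$, as one sees by first removing vertices of bounded degree from the host graph. It also leaves $\Gamma$ $H$-free. So we may assume that $|V(H)|\ge s$.

Start with vertices $a,b,c$ and the edge $ab$. Add the following, using new internal vertices throughout.

- Add $s$ paths from $b$ to $c$. The first two are $b\,p_j\,q_j\,c$ for $j=1,2$, and the others have length five. Add a vertex $w$ adjacent to $p_1,q_1$. Let $F_1$ be the subgraph induced by these paths and $w$.
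- For each $v\in V(H)$, add a *rail*, consisting of the three paths
$$c\,v_1v_2v_3v_4v_5,\qquad v_5v_6v_7\,a,\qquad v_5v_6'v_7'\,a.$$
- For each $uv\in E(H)$, add a *connector* vertex adjacent to $u_3$ and $v_3$.

This defines $F$. The graph $F-w$ is bipartite, and $w$ has degree two and lies in a triangle. So $\chi(F)=3$ and the edge $wp_1$ is critical.

### Proof of (a)

Choose $s$ distinct rails. Let $P_j$ consist of the internal vertices of the $j$th $b$–$c$ path and the vertices other than $a,c$ of the $j$th chosen rail. Put $w$ in $P_1$.

Use the construction of Section 3 with $J=F$ and one change: $c$ has no copy in $Z$. Instead, the $c^\sigma$ are distinct vertices of $U_2$ outside the blocks. Adding any edge between $X_\sigma$ and $Y_\sigma$ creates $F$. We must show that $G_0$ is $F$-free.

Call $p_j^i$ and $q_j^i$ *partners*. Call a path *twisted* if its ends lie in $U_1\cup U_2$, its interior lies in $Z$, and either it has odd length and both ends in the same $U_i$, or it has even length and ends in different sets $U_i$. Every odd path with both ends in $U_2$ contains a twisted subpath. Inspecting the components of $G_0[Z]$ shows that there are three kinds of twisted path.

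- **Short.** It has length three and both ends in $U_2$. Its interior is a pair of partners.
- **Long.** It has length five and both ends in $U_2$. Its interior is a copy of the interior of a length-five $b$–$c$ path of $F_1$.
- **Rail.** It has even length at least eight and joins some $c^\rho$ to a vertex of $U_1$. If its length is eight, it follows a single copy of a rail.

Suppose that $\psi$ embeds $F$ in $G_0$.

**Step 1: the image of $F_1$.** The only triangles of $G_0$ are the triangles $p_1^iq_1^iw^i$, and each $w^i$ has degree two. So $p_1,q_1$ are mapped to partners. It follows that
$$\{\psi(b),\psi(c)\}=\{y,c^\rho\}$$
for some $y\in Y_\sigma$ and some $\sigma,\rho\in\Sigma$.

The images of the two length-three paths of $F_1$ are short twisted paths. They use up all neighbors of $y$ and $c^\rho$ among the copies of $p_1,q_1,p_2,q_2$.

The image of each of the other $s-2$ paths contains a short or long twisted subpath. A short one would have to contain $y$ or $c^\rho$, because $U_2$ is independent. This is impossible, since the required neighbors are used. So each of these images is a long twisted path.

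The $s$ paths use all $s$ neighbors of $y$ in $Z$, so $\sigma_j=\rho_j$ for every $j$. Thus $\rho=\sigma$. Moreover, $\psi(F_1)$ contains every neighbor of $y$ or $c^\sigma$ through which a short or long twisted path could start.

**Step 2: the image of one rail.** Fix $v\in V(H)$ and consider the image of the path
$$c,\ v_1,\ v_2,\ v_3,\ v_4,\ v_5,\ v_6,\ v_7,\ a,\ b.$$
Number its positions $0,\dots,9$. It has odd length and both ends in $U_2$, so it contains a twisted subpath.

By Step 1, a short or long twisted subpath cannot have an end at position 0 or 9. It cannot have an end at position 1 or 8, because $U_2$ is independent. Three further possibilities are excluded as follows.

- A long subpath at positions 2–7 would map $v_5$, which has degree three, to a vertex of degree two.
- A rail subpath at positions 1–9 would map $v_5$ to a copy of some $u_4$, which also has degree two.
- A short subpath at positions 3–6 would make positions 0–3 an odd path between vertices of $U_2$. That would be a short twisted path starting at position 0.

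There remain a short subpath at 2–5, a short subpath at 4–7, and a rail subpath at 0–8. The same list applies to the path through $v_6',v_7'$.

Of these three possibilities, only the second has $\psi(v_4)\in U_2$. So if it occurs for one of the two paths, it occurs for both. Then $\psi(v_6)$ and $\psi(v_6')$ both equal the partner of $\psi(v_5)$, which is impossible. Hence each $v$ satisfies one of the following.

- **(α)** $\psi(v_3)$ and $\psi(v_4)$ are partners.
- **(β)** $\psi(c)=c^\sigma$, and the image of $c\,v_1\cdots v_7\,a$ follows a single copy of a rail and ends in $U_1$.

**Step 3: all rails together.** A copy of some $p_j$ or $q_j$ has no common neighbor with a copy of any $u_3$. Since $H$ is connected, the connectors force all $v\in V(H)$ to satisfy the same alternative.

Suppose all satisfy (α). For $uv\in E(H)$, the vertices $\psi(u_3),\psi(v_3)$ have a common neighbor and are not partners. So they form a pair $\{p_1^\tau,p_2^\tau\}$ or $\{q_1^\tau,q_2^\tau\}$ with $\tau\in\Sigma$. By connectivity, these pairs are all of the first form or all of the second. Either way $H\subseteq\Gamma$, a contradiction.

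Suppose all satisfy (β). Then $\psi(b)=y\in Y_\sigma$. Exactly $|V(H)|$ copies of rails start at $c^\sigma$, so all of them are used, and all lead to $\psi(a)$. The $s$ chosen rails then force $\psi(a)\in X_\sigma$. So $\psi(a)\psi(b)$ is a non-edge, again a contradiction. ∎

### Proof of (b)

Let $\Phi$ be a nonempty uniform family. If its gap has an end of degree two, then $|\Phi|\le D^2$ by Corollary 8. The other possible gaps are $p_1q_1$, $bp_1$, $q_1c$ and $ab$.

We first note the following.

> $(*)$ If $xy$ is an edge of a triangle in $G$ and $x\in V_i$, then $y$ has fewer than $h$ neighbors in $V_i$.

Otherwise, embed $p_1q_1w$ on this triangle with $p_1\mapsto x$ and $q_1\mapsto y$. Send $c$ to an unused neighbor of $y$ in $V_i$, and extend greedily using the bipartition of $F-w$.

**Gap $p_1q_1$.** Each $\phi(w)$ has neighbors in both parts, so it lies in $T$. If more than $D$ members agreed at $w$, lightness would give an edge $\phi(p_1)\psi(q_1)$ for two of them. This edge would lie in a triangle, contradicting $(*)$. Hence $|\Phi|\le D^2$.

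**Gap $bp_1$ or $q_1c$.** Suppose the gap is $bp_1$ and $\Phi(p_1)\subseteq V_i$. By $(*)$, each $\phi(q_1)$ has between $1$ and $h-1$ neighbors in $V_i$, so it lies in $T$. By (U2), $|\Phi|\le h|T|$. The gap $q_1c$ is handled in the same way, with $p_1$ and $q_1$ exchanged.

**Gap $ab$.** Assume that $\Phi(a)\subseteq V_1$ and $\Phi(b)\subseteq V_2$. In Lemma 7, take $u=b$, which has degree $s+1$. We obtain three bounds.

1. At most $D$ members agree at $c$. Here take $S=\{c\}$ and $A=V(F_1)\setminus\{c\}$.
2. At most $D^s$ members agree at any one of $p_1,p_2,q_1,q_2$. Here $S$ consists of that vertex, and $A$ is $\{b\}$, $\{b\}$, $\{b,p_1,w\}$ or $\{b,p_2\}$, respectively.
3. At most $D^{s-1}=D^\ell$ members agree at both $p_1$ and $p_2$. Here take $S=\{p_1,p_2\}$ and $A=\{b\}$.

If $\Phi(c)\subseteq T$, then (1) gives $|\Phi|\le D^2$. If $\Phi(c)\subseteq V_1$, then $\phi|_{F_1}$ extends greedily to $F$, which is impossible. So assume that $\Phi(c)\subseteq V_2$.

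Let $R$ be the set of vertices with at least $h$ neighbors in $V_2$. Then $V_1\subseteq R\subseteq V_1\cup T$. At most $hD$ vertices of $V_2$ have a neighbor in $T\setminus R$. Discard the members that send $b$ or $c$ to such a vertex. By (U2) and (1), this removes $O(D^2)$ members. Every remaining member maps $p_1,q_1,p_2,q_2$ into $R$.

*The graph $G[R]$ does not contain $2h$ disjoint three-vertex paths.* Suppose it does. Embed $F_1$ using any member of the original family. Embed the paths $v_6v_5v_6'$, for $v\in V(H)$, on disjoint paths of $G[R]$ that avoid this image. By the definition of $R$, we can choose unused neighbors in $V_2$ as the images of all $v_4,v_7,v_7'$. Now extend greedily, putting $a$ and all $v_1,v_3$ in $V_1$, and all $v_2$ and connectors in $V_2$. This gives a copy of $F$, a contradiction.

Hence there is a set $R_0$ of at most $6h$ vertices such that $G[R\setminus R_0]$ has maximum degree at most one. Discard the members that send one of $p_1,q_1,p_2,q_2$ into $R_0$. By (2), this removes $O(D^s)$ members. Call the remaining family $\Phi'$.

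The edges $\phi(p_j)\phi(q_j)$, for $\phi\in\Phi'$ and $j=1,2$, form a matching. Each of them meets $T$, since $V_1$ is independent. Therefore the graph $\Lambda$ on $\Phi'(p_1)\cup\Phi'(p_2)$ with edge set
$$\{\phi(p_1)\phi(p_2):\phi\in\Phi'\}$$
has at most $|T|\le D$ vertices.

*The graph $\Lambda$ contains no $H\sqcup K_2$.* Suppose it does. For each edge $e$ of this copy, choose a member $\phi_e\in\Phi'$ giving that edge. Build an embedding as follows.

- Embed $F_1$ using the member chosen for the extra edge $K_2$.
- For each $v\in V(H)$, send $v_3$ to the vertex representing $v$, and send $v_4$ to the other end of its matching edge.
- Send the connector of each edge $e$ of $H$ to $\phi_e(b)$.

These images are distinct by (U2), (U3) and the matching property. The images of $v_3,v_4$ lie in $R$, so we can choose unused neighbors in $V_2$ as the images of all $v_2,v_5$. Extend greedily, putting $a$ and all $v_1,v_6,v_6'$ in $V_1$, and all $v_7,v_7'$ in $V_2$. This gives a copy of $F$, a contradiction.

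Thus $e(\Lambda)=O(\mathrm{ex}(D,H))$. By (3),
$$|\Phi|\le O(D^s)+D^\ell e(\Lambda)=O(N(D)).$$
This completes the proof of Proposition 10, and with it the proofs of Theorems 4 and 1. ∎
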